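\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{hyp}{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand*{\rho}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1|#2\rangle_{\rho}}

\begin{document}
\setcounter{section}{-1}
\title{On Non-Autonomous Evolutionary Problems without Regularization.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness theorem of Picard, Trostorff,
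Waurick and Wehowski for non-autonomous evolutionary equations, including the
norm bound, the formula for the adjoint and causality. Instead of regularizing
the equation and passing to a limit, we integrate it once in time and complete
a square. This shows that the space-time operator, on its maximal domain, is
the sum of a skew-selfadjoint operator and an explicit bounded one. The theorem
is read off from this decomposition.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords and phrases:} non-autonomous evolutionary equations,
skew-selfadjointness, maximal domain, causality

\noindent\textbf{Mathematics subject classification 2020:} 35F05, 34G10, 47B25,
47B44\par}

\tableofcontents

\section{Introduction}

Following Picard \cite{Picard}, many linear models of mathematical physics can
be written as
\begin{equation}\label{eq:evo}
(\partial_0M_0+M_1+A)u=f.
\end{equation}
Here $\partial_0$ is the time derivative in an $L^2$-space with weight
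$e^{-2\rho t}$, the spatial operator $A$ is skew-selfadjoint, and the bounded
coefficients $M_0,M_1$ describe the medium. Picard, Trostorff, Waurick and
Wehowski \cite[Theorems 2.13 and 2.15]{PTWW} treated coefficients that depend
on time, with $M_0$ selfadjoint, Lipschitz-continuous and possibly degenerate,
and $M_1$ merely measurable. Under the condition
\[
\rho M_0(t)+\tfrac12\dot M_0(t)+\Re M_1(t)\ge c_0>0
\]
they showed that the operator in \eqref{eq:evo}, taken on its maximal domain,
has a causal inverse of norm at most $1/c_0$, and they identified its adjoint.

For $u\in D(\partial_0)\cap D(A)$ the underlying energy estimate is an
integration by parts. The difficulty is that on the maximal domain only the sum
of $\partial_0M_0u$ and $Au$ is known to be square-integrable. In \cite{PTWW}
this is overcome by applying $(1+\varepsilon\partial_0)^{-1}$, computing
commutators and taking weak limits as $\varepsilon\to0$, first for the operator
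and then for its adjoint. The same regularization underlies \cite{Waurick} and
\cite[Chapter 16]{STW}. The shortest proof known to us is that of
\cite[Sections 3 and 4]{PTW}. It uses the regularization to find a core for
$\partial_0M_0$, again in a theorem on adjoints of operator sums, and once more
for the accretivity of the adjoint. The nonlinear versions \cite{TW,Trostorff}
use Yosida approximations of $A$.

The aim of this note is to prove the theorem with no regularization. We first
replace $M_1$ by a real number $\lambda$. If $(\partial_0M_0+A+\lambda)u=0$,
then the primitive $w$ of $u$ solves $(M_0\partial_0+A+\lambda)w=0$ and lies in
$D(\partial_0)\cap D(A)$. Integration by parts is therefore allowed for $w$, and
gives $w=0$ if $|\lambda|$ is large. Completing a square turns this uniqueness
statement, used for both signs of $\lambda$, into the skew-selfadjointness of
\[
\partial_0M_0+A-\bigl(\rho M_0+\tfrac12\dot M_0\bigr)
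\]
on the maximal domain. The rest of \eqref{eq:evo} is bounded, so invertibility
and the adjoint follow together. No resolvent commutators or weak limits occur,
no core for the operator has to be found, and the adjoint needs no estimate of
its own.

The ingredients have a history. Passing to a primitive is a classical way to
prove uniqueness of weak solutions of hyperbolic equations, see \cite{Lady} and
\cite[Section 7.2]{Evans}. Faris and Lavine \cite{FL} likewise use a single
inverse of a comparison operator to prove essential selfadjointness. For
evolutionary problems, an auxiliary equation with a large constant appears in
\cite{TW}. The estimate behind Lemma \ref{lem:unique} occurs in
\cite[Section 3]{Trostorff}, as a step towards the regularity of approximate
solutions. The splitting into a skew-symmetric and a bounded part, and the
boundary form used in Proposition \ref{prop:skew}, belong to the theory of
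abstract Friedrichs operators \cite{EGC,ES}. Our square completion takes the
place of the stability of deficiency indices, for which see
\cite[Section 3.2]{ES}. Our contribution is the observation that these devices
suffice for the whole theorem. None of the results just mentioned is used in
the proof.

Section \ref{sec:prelim} recalls the setting and rewrites the equation in
integrated form. Section \ref{sec:main} contains the proofs of well-posedness
and causality. Throughout, $H$ is a Hilbert space, $A\colon D(A)\subseteq H\to H$
is skew-selfadjoint, and $\rho>0$ is fixed.

\section{Preliminaries}\label{sec:prelim}

Let $\HH\coloneqq H_{\rho,0}(\R;H)$ be the space of $H$-valued functions that
are square-integrable for $e^{-2\rho t}\,\mathrm{d}t$, with inner product
$\ip{\cdot}{\cdot}$ and norm $|\cdot|_\rho$. The operator $\partial_0$ is the
closure in $\HH$ of differentiation on $C_c^\infty(\R;H)$. We use two standard
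facts, see e.g.\ \cite[Section 3.2]{STW}:
$\partial_0^*=2\rho-\partial_0$, and $\partial_0$ has the bounded inverse
\[
J\coloneqq\partial_0^{-1},\qquad (Jf)(t)=\int_{-\infty}^tf(s)\,\mathrm{d}s.
\]

Acting pointwise in time, $A$ is a skew-selfadjoint operator in $\HH$. From now
on $D(A)$ is its domain there. The resolvent $R\coloneqq(A+1)^{-1}$ acts as a
fixed bounded operator on $H$, so it commutes with $J$ and $J^*$. In particular,
$J^*A\subseteq AJ^*$.

As in \cite{PTWW}, equations are read in the extrapolation space
$\HH_{-1}\coloneqq H_{\rho,-1}(\R;H_{-1}(A+1))$, the completion of $\HH$ for the
norm $|JR\,\cdot|_\rho$. Thus $JR$ extends to a unitary map
$\HH_{-1}\to\HH$. The operators $\partial_0$ and $A$ extend to continuous maps
$\HH\to\HH_{-1}$, with $JR\partial_0=R$ and $JRA=J(1-R)$.

\begin{lem}\label{lem:meaning}
For $u,v,f\in\HH$ the following are equivalent:
\begin{enumerate}[(i)]
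\item $\partial_0v+Au=f$ in $\HH_{-1}$;
\item $Ju\in D(A)$ and $v+AJu=Jf$;
\item $Rv\in D(\partial_0)$ and $\partial_0Rv+(1-R)u=Rf$.
\end{enumerate}
\end{lem}
\begin{proof}
Applying $JR$ turns (i) into $Rv+J(1-R)u=JRf$. Written as $Ju=R(Jf-v+Ju)$ this
is (ii), and written as $Rv=J(Rf-(1-R)u)$ it is (iii).
\end{proof}

\section{The space-time operator}\label{sec:main}

\subsection*{Well-posedness}

Let $M_0,M_1\colon\R\to L(H)$ be strongly measurable and uniformly bounded. We
use the same symbols for the bounded multiplication operators on $\HH$, which
are written $M_0(m_0)$ and $M_1(m_0)$ in \cite{PTWW}. The conditions imposed
there on $M_0$ are the following.

\begin{hyp}\leavevmode
\begin{enumerate}[(a)]
\item Every $M_0(t)$ is selfadjoint.
\item Every $M_0(t)$ is non-negative.
\item $M_0$ is Lipschitz-continuous.
\item There is a null set $N\subseteq\R$ such that $M_0(\cdot)x$ is
differentiable outside $N$ for every $x\in H$.
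\end{enumerate}
\end{hyp}

We assume (a), (c) and (d) from now on. Condition (b) is needed only for
causality. Put $\dot M_0(t)x\coloneqq(M_0(\cdot)x)'(t)$ for $t\notin N$ and
$\dot M_0(t)\coloneqq0$ for $t\in N$. Outside $N$, the function $\dot M_0$ is
the strong limit of difference quotients that are continuous, selfadjoint and
uniformly bounded. Hence it is strongly measurable, and
\[
\dot M_0\quad\text{and}\quad Q\coloneqq\rho M_0+\tfrac12\dot M_0
\]
are bounded selfadjoint operators on $\HH$. We start, as \cite{PTWW} does, with
the product rule.

\begin{lem}\label{lem:product}
If $w\in D(\partial_0)$, then $M_0w\in D(\partial_0)$ and
\begin{align}
\partial_0M_0w&=M_0\partial_0w+\dot M_0w,\label{eq:product}\\
\partial_0M_0w+M_0\partial_0^*w&=2Qw,\label{eq:sum}\\
\Re\ip{\partial_0M_0w}{w}&=\ip{Qw}{w}.\label{eq:real}
\end{align}
\end{lem}
\begin{proof}
For $w\in C_c^\infty(\R;H)$ the function $M_0w$ is Lipschitz-continuous, has
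compact support, and has the derivative $M_0w'+\dot M_0w$ outside $N$. Hence
$M_0w=J(M_0\partial_0w+\dot M_0w)$. Both sides are continuous in the graph norm
of $\partial_0$, so this holds for all $w\in D(\partial_0)$ and proves
\eqref{eq:product}. Inserting $\partial_0^*=2\rho-\partial_0$ gives
\eqref{eq:sum}. Pairing \eqref{eq:sum} with $w$ gives \eqref{eq:real}, because
$\ip{M_0\partial_0^*w}{w}=\ip{w}{\partial_0M_0w}$.
\end{proof}

Let $L\coloneqq\partial_0M_0+A$ be the operator in $\HH$ with the maximal domain
\[
\DD\coloneqq\{u\in\HH\,|\,\partial_0M_0u+Au\in\HH\},
\]
the sum being formed in $\HH_{-1}$. We also consider its formal adjoint on a
space of test functions:
\[
T\coloneqq M_0\partial_0^*-A,\qquad
D(T)\coloneqq J^*[D(A)]\subseteq D(\partial_0)\cap D(A)\subseteq\DD.
\]
The space $D(T)$ is dense, since $D(A)$ is dense and $J^*$ is bounded with dense
range.

\begin{lem}\label{lem:weak}
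We have $T^*=L$.
\end{lem}
\begin{proof}
For $\psi\in D(A)$ we have $TJ^*\psi=M_0\psi-J^*A\psi$. Thus $u\in D(T^*)$ with
$T^*u=f$ if and only if
\[
\ip{Ju}{A\psi}=\ip{M_0u-Jf}{\psi}\qquad(\psi\in D(A)).
\]
As $A^*=-A$, this is statement (ii) of Lemma \ref{lem:meaning} with $v=M_0u$.
\end{proof}

The next lemma is the step in which we integrate the equation.

\begin{lem}\label{lem:unique}
If $\lambda\in\R$ and $|\lambda|>\|Q-\dot M_0\|$, then $L+\lambda$ is
one-to-one. Consequently, $T+\lambda$ has dense range.
\end{lem}
\begin{proof}
Let $Lu=-\lambda u$ and $w\coloneqq Ju$. By Lemma \ref{lem:meaning}(ii),
$w\in D(\partial_0)\cap D(A)$ and
\[
M_0\partial_0w+Aw+\lambda w=0.
\]
Pair this with $w$ and take real parts. Since $\Re\ip{Aw}{w}=0$, equations
\eqref{eq:product} and \eqref{eq:real} give $\ip{(Q-\dot M_0+\lambda)w}{w}=0$.
Hence $w=0$ and $u=\partial_0w=0$. The second assertion follows from
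$(T+\lambda)^*=L+\lambda$.
\end{proof}

\begin{prop}\label{prop:skew}
The operator $S\coloneqq L-Q$ with domain $\DD$ is skew-selfadjoint.
\end{prop}
\begin{proof}
Equation \eqref{eq:sum} and Lemma \ref{lem:weak} give
\begin{equation}\label{eq:pair}
T-Q\subseteq-S\quad\text{and}\quad(T-Q)^*=S.
\end{equation}
Hence $-S^*\subseteq S$. For the reverse inclusion it suffices, by
polarization, to show that $\beta\coloneqq\Re\ip{Su}{u}$ vanishes for every
$u\in\DD$.

By \eqref{eq:pair}, $\ip{Sz}{\phi}=-\ip{z}{S\phi}$ for $z\in\DD$ and
$\phi\in D(T)$. Using this with $z=u$ and $z=\phi$, we see that adding a test
function to $u$ does not change $\beta$:
\[
\beta=\Re\ip{Sv}{v}\qquad\text{for }v=u+\phi,\ \phi\in D(T).
\]
Let $\kappa\coloneqq1+\|Q\|+\|\dot M_0\|$, let $\sigma\in\{1,-1\}$, and put
\[
g\coloneqq(Q+\sigma\kappa-S)v=(Q+\sigma\kappa-S)u+(T+\sigma\kappa)\phi.
\]
Then
\[
\sigma\beta=\ip{(\kappa+\sigma Q)v}{v}-\sigma\Re\ip{g}{v}
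\ge|v|_\rho^2-|g|_\rho|v|_\rho\ge-\tfrac14|g|_\rho^2.
\]
By Lemma \ref{lem:unique} we can choose $\phi$ so that $|g|_\rho$ is as small as
we like. Thus $\sigma\beta\ge0$ for both signs, and $\beta=0$.
\end{proof}

We now obtain \cite[Theorem 2.13]{PTWW}. There \eqref{eq:pos} is assumed, and
the conclusion drawn, for all $\rho\ge\rho_0$. The statement below applies to
each such $\rho$ separately.

\begin{thm}[Solution Theory]\label{thm:main}
Let $A$ be skew-selfadjoint in $H$, let $M_0,M_1\colon\R\to L(H)$ be strongly
measurable and uniformly bounded, and let $M_0$ satisfy (a), (c) and (d).
Suppose that $\rho,c_0>0$ and
\begin{equation}\label{eq:pos}
\rho M_0(t)+\tfrac12\dot M_0(t)+\Re M_1(t)\ge c_0
\quad\text{for almost every }t\in\R.
\end{equation}
Then $\BB\coloneqq\partial_0M_0+M_1+A$ maps $\DD$ bijectively onto
$H_{\rho,0}(\R;H)$, and $\|\BB^{-1}\|\le1/c_0$. Its adjoint is
\[
\BB^*=M_0\partial_0^*+M_1^*-A
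\]
with maximal domain in $H_{\rho,0}(\R;H)$, and this domain equals $\DD$.
\end{thm}
\begin{proof}
We have $\BB=S+K$ with the bounded operator $K\coloneqq Q+M_1$. By Proposition
\ref{prop:skew}, $\BB$ is closed and $\BB^*=-S+K^*$ with domain $\DD$. So
\eqref{eq:pos} yields
\begin{equation}\label{eq:energy}
\Re\ip{\BB u}{u}=\Re\ip{\BB^*u}{u}=\Re\ip{Ku}{u}\ge c_0|u|_\rho^2
\qquad(u\in\DD).
\end{equation}
Hence $|\BB u|_\rho\ge c_0|u|_\rho$, so $\BB$ is one-to-one with closed range.
The range is dense because $\BB^*$ is one-to-one as well. This proves
bijectivity and the norm bound.

By \eqref{eq:sum}, the continuous extension of $M_0\partial_0^*$ to a map
$\HH\to\HH_{-1}$ is $2Q-\partial_0M_0$. Therefore $M_0\partial_0^*+M_1^*-A$ has
the maximal domain $\DD$, and there it equals $2Q-L+M_1^*=-S+K^*=\BB^*$.
\end{proof}

\subsection*{Causality}

\begin{defn}
An operator $G\in L(\HH)$ is \emph{causal} if, for all $a\in\R$ and $f\in\HH$,
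the function $Gf$ vanishes almost everywhere on $\left]-\infty,a\right]$
whenever $f$ does.
\end{defn}

To recover \cite[Theorem 2.15]{PTWW} we apply \eqref{eq:energy} to a cut-off of
the solution.

\begin{thm}[Causality]
If, in the situation of Theorem \ref{thm:main}, $M_0$ also satisfies (b), then
$\BB^{-1}$ is causal.
\end{thm}
\begin{proof}
Let $f=\BB u$ vanish on $\left]-\infty,a\right]$, and let
$\varphi(t)\coloneqq\min\{1,\max\{a-t,0\}\}$. Then $\varphi f=0$ and
$\varphi\varphi'\le0$. By Lemma \ref{lem:meaning}(iii),
\[
\partial_0RM_0u+(1-R)u=R(f-M_1u).
\]
Multiply this by $\varphi$, which commutes with $R$, $M_0$ and $M_1$. The product
rule \eqref{eq:product}, with $\varphi$ in place of $M_0$, gives
\[
\partial_0RM_0\varphi u+(1-R)\varphi u=R(\varphi'M_0u-M_1\varphi u).
\]
By Lemma \ref{lem:meaning} again, $\varphi u\in\DD$ and
$\BB\varphi u=\varphi'M_0u$. Now \eqref{eq:energy} and (b) yield
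\[
c_0|\varphi u|_\rho^2\le\Re\ip{\varphi'M_0u}{\varphi u}
=\ip{\varphi\varphi'M_0u}{u}\le0.
\]
Since $\varphi>0$ on $\left]-\infty,a\right[$, the solution $u$ vanishes there.
\end{proof}

\subsection*{Some complements}

The following remarks are not needed above. They relate the argument to later
versions of the theorem.

\begin{rem}
By \eqref{eq:pair} and Proposition \ref{prop:skew}, the closure of
$S|_{D(T)}=Q-T$ is $(Q-T)^{**}=-S^*=S$. So $D(T)$ is a core for $\BB$, and $\BB$
is the closure of the ordinary operator sum, which is the realization used in
\cite{Waurick,STW,PTW}. Moreover, the proof of Theorem \ref{thm:main} applies
unchanged to any $M_1\in L(\HH)$ with $Q+\Re M_1\ge c_0$, for instance one
containing memory terms.
\end{rem}

\begin{rem}
The invertibility result of \cite{PTW} allows $A$ to be m-accretive, and this
case needs no regularization either. Take $T\coloneqq M_0\partial_0^*+A^*$ on
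$J^*[D(A^*)]$. Lemmas \ref{lem:meaning} and \ref{lem:weak} hold with the same
proofs, using $A^{**}=A$. So does Lemma \ref{lem:unique} for positive $\lambda$,
using $\Re\ip{Aw}{w}\ge0$. Since $T-Q$ is accretive by \eqref{eq:real}, the
operator $\overline T+\|Q\|$ is m-accretive. By a Neumann series, an accretive
operator that differs from an m-accretive one by a bounded operator is
m-accretive. Under \eqref{eq:pos} this applies to $\overline T+M_1^*-c_0$. Hence
$\overline T+M_1^*$ has an inverse in $L(\HH)$ of norm at most $1/c_0$, and so
has its adjoint $\BB$.
\end{rem}

\end{document}
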